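\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theor}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{corollary}[prop]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\oP}{\overline{\mathcal{P}}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Sing}{\mathrm{Sing}}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{On the semigroups of a quasi-ordinary hypersurface:\\
a proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
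We give a short proof of Popescu-Pampu's theorem identifying the reduced
semigroup of an irreducible quasi-ordinary polynomial with a semigroup attached
intrinsically to the germ it defines. No semiroots and no toric geometry are
needed: we average the Newton interpolation polynomials of the roots and compute
one Vandermonde determinant. The same computation leads to the analytical
invariance of the whole semigroup and of the normalized characteristic exponents.
\end{abstract}

{\small \textit{Mathematics Subject Classification.} Primary 32S10; Secondary 14B05.}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
\cite{PP}.

The semigroup of a plane branch can be computed from a Newton-Puiseux series, or
from the orders of vanishing of functions on the normalization. The agreement of
the two computations shows that it is an analytical invariant.

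For an irreducible quasi-ordinary hypersurface germ $\cS$, defined by a
quasi-ordinary polynomial $f$, the first computation was generalized by Kiyek and
Micus \cite{KM} and by Gonz\'alez P\'erez \cite{GP}. It gives a semigroup
$\Gamma(f)$, whose invariance was first deduced from the topological
classification of Gau and Lipman \cite{G}, \cite{L}. Popescu-Pampu \cite{PP}
generalized the second computation. He constructed a canonical morphism
$\theta:\overline{\cR}\to\cS$ with smooth source, a normal crossings divisor
$\oH$ on $\overline{\cR}$ and a finite set of points $\oP$. The orders of
vanishing along $\oH$ at $P\in\oP$ define a semigroup $\Gamma'_P(\cS)$, which he
compared with a projection $\Gamma'(f)$ of $\Gamma(f)$:

\medskip
\noindent\textbf{Theorem \ref{main}} \textit{For every $P\in\oP$, pulling back by
$\theta$ induces an isomorphism of semigroups
$\Phi_P:\Gamma'(f)\to\Gamma'_P(\cS)$.}
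\medskip

The difficulty is the surjectivity: one has to control the smallest exponents of
an arbitrary function on $\cS$. In \cite{PP} this is done with the semiroots of
\cite{GP}, the expansions they define, and the lattices generated by the
characteristic exponents. The later proof of the invariance of $\Gamma(f)$ by
Gonz\'alez P\'erez and Gonzalez-Sprinberg \cite{GG} also rests on \cite{GP}. A
further proof of the invariance of the exponents, through Poincar\'e series, is
given in \cite{GH}.

We replace this theory by one computation (proposition \ref{basis}). List the
roots $\xi_0,\dots,\xi_{N-1}$ of $f$ in a well distributed order, form the
products $(Y-\xi_0)\cdots(Y-\xi_{j-1})$, and erase their terms with non-integral
exponents. A Vandermonde determinant shows that the resulting polynomials restrict
on $\cS$ to monomials times units, with exponents $e_j$ pairwise distinct modulo
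$\Z^d$. The theorem follows by looking at minimal exponents. Moreover, the
characteristic exponents are the differences $e_j-e_{j-1}$, which shortens the
proof of the main application of \cite{PP}:

\medskip
\noindent\textbf{Corollary \ref{invchar}} \textit{The normalized characteristic
exponents depend only on the analytical type of $\cS$.}
\medskip

The proof of the theorem occupies sections \ref{roots}--\ref{results}. It quotes
the Jung-Abhyankar theorem and two facts which enter the very definition of
$\theta$: Lipman's description of the singular locus and the uniqueness of the
orbifold map. Section \ref{inv} contains the applications, and section \ref{comp}
indicates the origin of the ideas we use.

\section{The quasi-ordinary germ and its roots}\label{roots}

Vectors are ordered componentwise. Let $h$ be a (fractional) power series in
variables $Z=(Z',Z'')$. We write $\Supp_{Z'}(h)$ for its set of exponents as a
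series in $Z'$ whose coefficients are series in $Z''$.

\begin{defin}\label{de}
If $\Supp_{Z'}(h)$ has a least element $a$, we call it the \textbf{dominating
exponent} (d.e.) of $h$ with respect to $Z'$ and denote it by $v_{Z'}(h)$.
\end{defin}

This means that $h=(Z')^a u$ with $u(0,Z'')\not\equiv0$. When $Z'=Z$, it means
that $h$ is a monomial times a unit. Dominating exponents add under products.

Throughout, $(\cS,0)$ is an irreducible singular germ of quasi-ordinary
hypersurface of dimension $d\geq2$, with local algebra $\cA$. We fix a
\textit{defining polynomial}: an irreducible Weierstrass polynomial
$f\in\C\{X\}[Y]$ of degree $N$, where $X=(X_1,\dots,X_d)$, whose discriminant has
a d.e. and for which $\cA=\C\{X\}[Y]/(f)$.

By the Jung-Abhyankar theorem \cite{A}, $f$ has a root $\xi$ in a ring
$$\cO:=\C\{U_1,\dots,U_d\},\qquad U_i:=X_i^{1/m_i}.$$
We take each $m_i$ as small as possible and identify $\cA$ with
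$\C\{X\}[\xi]\subset\cO$. Exponents are measured in the variables $X$ unless
stated otherwise.

Let $K$ be the group of substitutions $U_i\mapsto\zeta_iU_i$ with
$\zeta_i^{m_i}=1$. Its ring of invariants is $\C\{X\}$. It acts on monomials by
$\sigma(X^a)=\chi_a(\sigma)X^a$, where the character $\chi_a$ depends only on $a$
modulo $\Z^d$. The monic polynomial whose roots are the orbit of $\xi$ has
invariant coefficients and divides $f$, so it equals $f$. Thus \textit{$K$ acts
transitively on the roots of $f$}.

The difference of two distinct roots divides the discriminant in the factorial
ring $\cO$, so it has a d.e. These exponents are totally ordered. Indeed, by
transitivity it is enough to compare $v_X(\xi'-\xi)$ and $v_X(\xi''-\xi)$; if
they were incomparable, both would be minimal exponents of $\xi'-\xi''$, which
has a d.e. They are the \textit{characteristic exponents} $A_1<\dots<A_G$. As the
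roots vanish at the origin, $A_1\neq0$. We put $A_0:=0$.

\begin{lemm}\label{number}
There are integers $1=n_1<\dots<n_{G+1}=N$, each dividing the next, and a
numbering $\xi=\xi_0,\xi_1,\dots,\xi_{N-1}$ of the roots such that, for $i\neq l$:
\begin{equation}\label{dist}
v_X(\xi_l-\xi_i)=\sum_{1\le k\le G,\ \, n_k\mid l-i}(A_k-A_{k-1}).
\end{equation}
\end{lemm}

\begin{pf}
For $k\le G$, call two roots $k$-equivalent if $X^{A_k}$ divides their
difference, and let $(G+1)$-equivalence be equality. Let $n_k$ be the number of
$k$-classes. Each relation strictly refines the previous one and is preserved by
$K$. By transitivity, every $k$-class splits into the same number $n_{k+1}/n_k$
of $(k+1)$-classes.

Label the $k$-classes by $0,\dots,n_k-1$, inductively: the parts of the class $r$
receive the labels $r,\,r+n_k,\,r+2n_k,\dots$, the class of $\xi$ keeping the
label $0$. The last step numbers the roots in such a way that $\xi_i$ and $\xi_l$
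are $k$-equivalent exactly when $n_k\mid l-i$. This is (\ref{dist}).
\end{pf}

\section{A basis obtained by interpolation}\label{interp}

For $0\le j<N$, define:
\begin{equation}\label{ej}
e_j:=\sum_{k=1}^{G}\left\lfloor \frac{j}{n_k}\right\rfloor(A_k-A_{k-1}).
\end{equation}

\begin{prop}\label{basis}
The $\C\{X\}$-module $\cA$ has a basis $b_0,\dots,b_{N-1}$ in which $b_j$ is
$X^{e_j}$ times a unit of $\cO$. The vectors $e_j$ are pairwise distinct modulo
$\Z^d$.
\end{prop}

\begin{pf}
Put $p_j(Y):=(Y-\xi_0)\cdots(Y-\xi_{j-1})$. Any $j$ consecutive integers contain
at least $\lfloor j/n_k\rfloor$ multiples of $n_k$, and $1,\dots,j$ contain
exactly that many. So, by (\ref{dist}), $X^{e_j}$ divides $p_j(\xi_l)$ for
$l\geq j$, and $p_j(\xi_j)$ is $X^{e_j}$ times a unit. For $l<j$ one has
$p_j(\xi_l)=0$.

Let $K$ act on the coefficients of polynomials, and put:
$$q_j:=\frac1{|K|}\sum_{\sigma\in K}\sigma p_j\ \in\C\{X\}[Y].$$
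This polynomial is monic of degree $j$, so the $b_j:=q_j(\xi)$ form a basis of
$\cA$. Each $(\sigma p_j)(\xi_l)=\sigma\big(p_j(\sigma^{-1}\xi_l)\big)$ is
divisible by $X^{e_j}$. Hence $q_j(\xi_l)=X^{e_j}u_{jl}$ with $u_{jl}\in\cO$.

Since $p_j$ and $q_j$ are both monic of degree $j$, the matrices $(q_j(\xi_l))$
and $(p_j(\xi_l))$ have the same (Vandermonde) determinant. The second matrix is
triangular, so:
$$X^{e_0+\dots+e_{N-1}}\det(u_{jl})=\prod_j p_j(\xi_j)
 =X^{e_0+\dots+e_{N-1}}\cdot\mbox{unit}.$$
Therefore the complex matrix $(u_{jl}(0))$ is invertible.

Choose $\sigma_l\in K$ with $\sigma_l\xi=\xi_l$. From $q_j(\xi_l)=\sigma_l(b_j)$
we get:
$$u_{jl}(0)=\chi_{e_j}(\sigma_l)\,u_{j0}(0).$$
An invertible matrix has no zero row, so $u_{j0}$ is a unit. It has no two
proportional rows, so the characters $\chi_{e_j}$ are pairwise distinct, and so
are the $e_j$ modulo $\Z^d$.
\end{pf}

\noindent\textbf{Example.} For $\xi=X_1^{3/2}+X_1^{7/4}X_2^{1/2}$ one has
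$(n_1,n_2,n_3)=(1,2,4)$. The polynomials $q_j$ are $1$, $Y$, $Y^2-X_1^3$ and
$Y^3-X_1^3Y-X_1^5X_2$. The exponents $e_j$ are $(0,0)$, $(\frac32,0)$,
$(\frac{13}4,\frac12)$ and $(\frac{19}4,\frac12)$.

\section{The semigroups of the polynomial}\label{semi}

Fix $r\le d$ and put $X':=(X_1,\dots,X_r)$. Denote by $a\mapsto a'$ the
projection onto the first $r$ coordinates. Define:
$$\Gamma:=\bigcup_{0\le j<N}(e_j+\N^d),\qquad
  \Gamma':=\{\gamma',\ \gamma\in\Gamma\}.$$

\begin{prop}\label{minimal}
1) Each element of $\Gamma'$ is the d.e. with respect to $X'$ of an element of
$\cA$.

2) For every $h\in\cA$, the minimal elements of $\Supp_{X'}(h)$ belong to
$\Gamma'$.
\end{prop}

\begin{pf}
1) For $a\in\N^d$, the function $X^ab_j$ is $X^{a+e_j}$ times a unit.

2) Write $h=\sum g_jb_j$ with $g_j\in\C\{X\}$. Let $E\subset\Gamma$ be the union
of the sets $e_j+\Supp_X(g_j)$; by proposition \ref{basis} they are disjoint.
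Every exponent of $h$ is greater than or equal to some minimal element of $E$. A
minimal element of $E$ is an exponent of exactly one of the terms $g_jb_j$, hence
it is an exponent of $h$.

Now let $a$ be an exponent of $h$ such that $a'$ is minimal in $\Supp_{X'}(h)$.
We have just found an exponent $\gamma\in\Gamma$ of $h$ with $\gamma\le a$. By
minimality, $a'=\gamma'\in\Gamma'$.
\end{pf}

The Newton polyhedron of $h$ with respect to $X'$ is the convex hull of
$\Supp_{X'}(h)+\mathbf{R}_+^r$. A d.e. is one of its vertices, and each vertex is
a minimal element of $\Supp_{X'}(h)$. So the two definitions of the semigroup
used in \cite{PP} agree:

\begin{corollary}\label{same}
The set of dominating exponents with respect to $X'$ of elements of $\cA$, and
the set of vertices of their Newton polyhedra with respect to $X'$, are both
equal to $\Gamma'$. In particular, $\Gamma'$ is a semigroup.
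\end{corollary}

For $r=d$ this is the \textit{semigroup} $\Gamma(f)=\Gamma$. For the value $r=c'$
defined below, it is the \textit{reduced semigroup} $\Gamma'(f)$.

\section{The morphism $\theta$ in coordinates}\label{theta}

We recall the morphism $\theta=\nu\circ\mu\circ\eta$ of \cite{PP} and write it in
coordinates.

Here $\nu:\overline{\cS}\to\cS$ is the normalization. The \textit{orbifold map}
$\mu:\cR\to\overline{\cS}$ is a finite map from a smooth germ onto
$\overline{\cS}$ which is unramified in codimension 1. Any two such maps are
isomorphic over $\overline{\cS}$ (see \cite{Pr} and
\cite[Proposition 14.3]{DM}).

\begin{lemm}\label{orb}
The map $\rho:=\nu\circ\mu$ corresponds to the inclusion $\cA\subset\cO$.
\end{lemm}

\begin{pf}
Let $H\subset K$ be the stabilizer of $\xi$. By Galois theory, the fraction field
of $\cA$ is the fixed field of $H$. As $\cO$ is normal and finite over $\cA$, the
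normalization of $\cA$ is $\cO^H$. An element of $H-\{1\}$ fixing a hyperplane
would multiply a single variable $U_i$ by a root of unity of some order $t>1$.
Then $\xi$ would involve only powers of $U_i^t$, against the minimality of $m_i$.
So $H$ acts freely in codimension 1, and $(\C^d,0)\to(\C^d/H,0)$ is the orbifold
map.
\end{pf}

Order the variables so that, with $A_k=(A_k^1,\dots,A_k^d)$:
\begin{equation}\label{lex}
(A_1^1,\dots,A_G^1)\geq_{lex}\dots\geq_{lex}(A_1^d,\dots,A_G^d).
\end{equation}
Let $X_1,\dots,X_c$ be the variables which occur in the monomials $X^{A_k}$.
Lipman \cite[Theorem 7.3]{L} proved that there is an $s\le c$ such that, with
$J:=\{s+1,\dots,c\}$, the locus $\Sing(\cS)$ is the union of the sets
$\cS\cap\{X_i=0\}$ for $i\le s$ and $\cS\cap\{X_j=X_l=0\}$ for distinct
$j,l\in J$. Moreover, $A_G^j\notin\Z$ for $j\in J$.

Put $c':=s$ if $|J|=2$, and $c':=c$ otherwise. In $\cR$, put
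$\cU_I:=\{U_i=0,\ i\in I\}$ and $D:=\{U_1\cdots U_s=0\}$. The modification
$\eta:\overline{\cR}\to\cR$, the divisor $\oH$ and the set $\oP$ are defined as
follows.

\smallskip
1) \textbf{If $|J|\in\{0,2\}$}, then $\eta$ is the identity, $\oH=D$ and
$\oP=\{0\}$.

\smallskip
2) \textbf{If $|J|=1$}, then $s\geq1$, since $\cS$ is singular. The map $\eta$
blows up $\cU_{\{1,\dots,c\}}$, and $\oH=\eta^{-1}(D)$. The only point of $\oP$
is the point above $0$ on the strict transform of $\cU_{\{1,\dots,s\}}$.

\smallskip
3) \textbf{If $|J|\geq3$}, then $\eta$ is composed of $|J|$ steps. The first one
blows up $\cU_J$. Its exceptional divisor is a bundle of projective spaces, on
which the strict transforms of the $\cU_{J-\{i\}}$, $i\in J$, mark $|J|$
sections. Each further step blows up the sections marked at the previous step.
Above such a section $Q$, one marks the directions of the lines in the fibers
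which join $Q$ to the other marked sections of the same bundle. Finally,
$\oH=\eta^{-1}(D\cup\cU_J)$, and $\oP$ consists of the points above $0$ of the
$|J|!$ sections marked last.

\begin{lemm}\label{chart}
At each $P\in\oP$ there are local coordinates $T=(T',T'')$, with
$T'=(T_1,\dots,T_{c'})$, such that $\oH=\{T_1\cdots T_{c'}=0\}$, the functions
$U_1,\dots,U_{c'}$ pull back to multiplicatively independent monomials in $T'$,
and $U_i$ pulls back to $T_i$ for $i>c'$.
\end{lemm}

\begin{pf}
Case 1 is clear. For $i\in I$, the $i$-th chart of the blow-up of $\cU_I$ is the
substitution $\beta_{I,i}$ which replaces $U_j$ by $U_iU_j$ for $j\in I-\{i\}$.
It is invertible on exponents and involves only the variables indexed by $I$.

In case 2, $P$ is the origin of the chart $\beta_{\{1,\dots,c\},c}$, and
$U_1\cdots U_s$ pulls back to $T_1\cdots T_sT_c^s$.

In case 3, induction on the steps shows that each marked section is $\cU_J$ in a
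chart $\beta_{J,i}$ of the latest blow-up. Indeed, the lines joining such a
section to the others are then coordinate axes in the fibers, so their directions
are again sections of this form. Hence $P$ is the origin of the chart obtained by
applying $\beta_{J,i_1},\beta_{J,i_2},\dots$ successively, for some ordering
$i_1,i_2,\dots$ of $J$. After the first substitution the ideal of $\cU_J$ is
generated by $U_{i_1}$. The following ones turn this generator into a monomial
containing every variable indexed by $J$.
\end{pf}

\section{The main theorem}\label{results}

A germ of function at $P$ \textit{has a d.e. with respect to $\oH$} if it has one
with respect to $T'$. This says that the part of its divisor not contained in
$\oH$ does not contain $\{T'=0\}$, as in \cite[Definition 8.6]{PP}. The exponent
$v_{\oH,P}$ is the list of its orders along the components of $\oH$. The
semigroup $\Gamma'_P(\cS)$ is the set of dominating exponents of those functions
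$\theta^*h$, $h\in\cA$, which have one. From now on, $X'=(X_1,\dots,X_{c'})$.

\begin{theor}[{\cite[Theorem 13.2]{PP}}]\label{main}
Let $f$ be any defining polynomial of $\cS$ and let $P\in\oP$. If $h\in\cA$ has a
d.e. with respect to $X'$, then $\theta^*h$ has a d.e. with respect to $\oH$ at
$P$. The rule
$$\Phi_P:\Gamma'(f)\longrightarrow\Gamma'_P(\cS),\qquad
  v_{X'}(h)\longmapsto v_{\oH,P}(\theta^*h)$$
is well defined and is an isomorphism of semigroups.
\end{theor}

\begin{pf}
By lemmas \ref{orb} and \ref{chart}, $\theta^*$ renames the variables $U_i$,
$i>c'$, and replaces $(X')^a$ by $(T')^{L(a)}$. Here $L$ is an injective linear
map with non-negative coefficients, so it preserves the order. By injectivity, no
two terms combine:
$$\Supp_{T'}(\theta^*h)=L\big(\Supp_{X'}(h)\big)\qquad\mbox{for all }h\in\cA.$$
If $a$ is the least element of $\Supp_{X'}(h)$, then $L(a)$ is the least element
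of $\Supp_{T'}(\theta^*h)$. So $\Phi_P$ is the restriction of $L$ to
$\Gamma'(f)$. It is therefore well defined, additive and injective.

Conversely, suppose that $\Supp_{T'}(\theta^*h)$ has a least element $L(a)$. If
$a_1\le a$ lies in $\Supp_{X'}(h)$, then $L(a_1)\le L(a)$, hence $L(a_1)=L(a)$
and $a_1=a$. Thus $a$ is minimal in $\Supp_{X'}(h)$. By proposition
\ref{minimal}, $a\in\Gamma'(f)$. So $\Phi_P$ is surjective.
\end{pf}

\section{Analytical invariance}\label{inv}

\begin{corollary}\label{invred}
Up to isomorphism, $\Gamma'(f)$ depends only on $\cS$.
\end{corollary}

\begin{pf}
By the theorem, it is enough to check that $(\theta,\oH,\oP)$ does not depend on
$f$. The map $\rho$ does not. Neither do the divisorial part $D$ of
$\rho^{-1}(\Sing(\cS))$ and its $\binom{|J|}2$ components $\cU_{\{j,l\}}$ of
codimension 2. This settles the case $|J|=2$. If $|J|\geq3$, the spaces $\cU_J$
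and $\cU_{J-\{i\}}$ are the intersections of such components having the two
smallest dimensions, and the rest of the construction uses no coordinates.

It remains to distinguish $|J|=0$ from $|J|=1$, and to recognize the center of
$\eta$ in the second case. Let $C=\cU_{\{1,\dots,s\}}$ be the intersection of the
components of $D$. As $s\geq1$ and $A_1^1>0$, all the roots agree on $C$, so
$\xi|_C$ is a power series in $X_{s+1},\dots,X_d$. Hence $\rho|_C$ fails to be an
immersion exactly where some $U_i$ with $i>s$ and $m_i>1$ vanishes.

If $|J|=1$, then $m_c>1$ because $A_G^c\notin\Z$. On the other hand, $m_i=1$ for
$i>c$. Indeed, if $\sigma\in K$ moves only $U_i$, then $\sigma\xi-\xi$ is
divisible by $U_i$, and no $X^{A_k}$ is, so $\sigma\xi=\xi$. The locus where
$\rho|_C$ is not an immersion is therefore empty if $|J|=0$, and equal to
$\cU_{\{1,\dots,c\}}$ if $|J|=1$.
\end{pf}

The next two results use neither $\eta$ nor the singular locus. Let
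$\tilde\Gamma(f)\subset\N^d$ be the semigroup $\Gamma(f)$ written in the
variables $U$, that is, with the $i$-th coordinate multiplied by $m_i$.

\begin{prop}\label{invsem}
Up to a permutation of the coordinates, $\tilde\Gamma(f)$ depends only on $\cS$.
\end{prop}

\begin{pf}
By lemma \ref{orb}, the inclusion $\cA\subset\cO$ depends only on $\cS$. Let
$\mathfrak m$ be the maximal ideal of $\cO$, and let
$B\subset\mathrm{Sym}(\mathfrak m/\mathfrak m^2)=\C[U]$ be the span of the
initial forms of the elements of $\cA$. The exponents of an initial form are
minimal in the support. So, by proposition \ref{minimal} with $r=d$, the space
$B$ is spanned by the monomials $U^\gamma$, $\gamma\in\tilde\Gamma(f)$.

The stabilizer of $B$ in $GL(\mathfrak m/\mathfrak m^2)$ is an algebraic group.
It contains the torus which is diagonal in the basis $U$, and this torus is
maximal. A second defining polynomial gives a second basis $V$ and a second
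maximal torus. Maximal tori of a linear algebraic group are conjugate
\cite[21.3]{H}. A conjugating element preserves $B$ and sends each $U_i$ to a
multiple of $V_{\pi(i)}$, for some permutation $\pi$. So $\pi$ carries the
exponents of the $U$-monomials of $B$ onto those of its $V$-monomials.
\end{pf}

The polynomial $f$ is called \textit{normalized} if (\ref{lex}) holds and either
$A_1^2\neq0$ or $A_1^1>1$.

\begin{corollary}\label{invchar}
All normalized defining polynomials of $\cS$ have the same characteristic
exponents.
\end{corollary}

\begin{pf}
By (\ref{ej}), $0=e_0<e_1<\dots<e_{N-1}$ and $e_1=A_1$. As $f$ is normalized, the
least non-zero element of $\Gamma(f)$ on each axis is therefore the unit vector.
So $m_i$ is the least non-zero element of $\tilde\Gamma(f)$ on the $i$-th axis,
and $\tilde\Gamma(f)$ determines $\Gamma(f)\subset\mathbf{Q}_+^d$.

The $e_j$ are the least elements of $\Gamma(f)$ in their classes modulo $\Z^d$.
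By (\ref{dist}) and (\ref{ej}):
$$e_j-e_{j-1}=v_X(\xi_j-\xi_0),$$
and these differences take exactly the values $A_1,\dots,A_G$. By proposition
\ref{invsem}, the characteristic exponents are thus determined up to a
permutation of the coordinates. Condition (\ref{lex}) removes this ambiguity.
\end{pf}

\section{Comparison with earlier work}\label{comp}

The statements of sections \ref{results} and \ref{inv} are essentially those of
\cite{PP} and \cite{GG}. The construction of $\theta$ and the use of monomial
coordinates at $P$ are Popescu-Pampu's.

The equality of the two descriptions of $\Gamma(f)$ is due to Gonz\'alez P\'erez
\cite{GP}. His generators are the vectors $\overline{A}_k=e_{n_k}$, and a basis
as in proposition \ref{basis} is also given by products of semiroots. That route,
which is still the usual one (see \cite{ARM} for a recent instance), requires
three things: constructing semiroots and computing their exponents, expanding
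functions in terms of them, and proving a uniqueness statement in the lattices
generated by the $A_k$. Here the basis is written down directly, and one
determinant gives both the dominating exponents and their independence modulo
$\Z^d$. Working with minimal exponents instead of vertices then removes the
lemmas on Newton polyhedra.

For plane branches, bases of this kind go back to Ap\'ery \cite{Ap}; over local
fields they are Okutsu's bases \cite{O}. The numbering of lemma \ref{number} and
formula (\ref{ej}), an analogue of Legendre's formula for factorials, are modeled
on Amice's very well distributed sequences \cite{Am} and Bhargava's $P$-orderings
\cite{B}. To our knowledge, averaging the interpolation polynomials has not been
used before to study $\Gamma(f)$.

In proposition \ref{invsem}, the passage to a graded ring follows \cite{GG},
where the conclusion comes from Gubeladze's theorem on monoid algebras
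\cite{Gu}. Conjugacy of tori is a known tool for that isomorphism problem (see
\cite[Chapter 5]{BG}). Taking initial forms on the smooth germ $\cR$ lets us
apply it inside $GL_d$. Finally, the formula for $e_j-e_{j-1}$ replaces the study
of the equisingularity of plane sections in \cite[section 15]{PP}.

\end{document}
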